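\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\DeclareMathOperator{\nilbd}{nil_{BD}}
\DeclareMathOperator{\nilbg}{nil_{BG}}
\DeclareMathOperator{\epfl}{epfl}
\DeclareMathOperator{\cocat}{cocat}
\DeclareMathOperator{\hcocat}{cocat_{H}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\aut}{aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Torus Theorem for solvable loop spaces]{A Torus Theorem for homotopy \\ solvable loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
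\subjclass[2020]{Primary 55P35; Secondary 55M30, 55P60, 55R35}
\keywords{finite loop space, solvable, cocategory, nullification, $p$-compact group}

\begin{document}

\begin{abstract}
Call a space solvable if it can be built from $H$-spaces by finitely many fibrations and retractions. We prove that a connected finite loop space with solvable classifying space is a torus. There are similar results for disconnected finite loop spaces, for $p$-compact groups, and for loop spaces whose cohomology is finitely generated over the Steenrod algebra. In particular, the Torus Theorem of Costoya, Scherer, and Viruel holds as soon as the classifying space has finite cocategory in the sense of Ganea. It fails for Hovey's cocategory: that of $BS^3$ is at most $11$.
\end{abstract}

\maketitle

\section*{Introduction}

A connected finite $H$-space which is homotopy commutative is a torus. This is Hubbuck's Torus Theorem, \cite[Theorem 1.1]{Hubbuck}. For Lie groups much less than commutativity is needed, since every solvable compact connected Lie group is a torus. Costoya, Scherer, and Viruel found a homotopical version of the nilpotent case. They compare four invariants of a connected space $Z$, \cite[Theorem 1.5]{CSV},
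\begin{equation}\label{eq:chain}
\nilbg(\Omega Z)\leq \cocat Z\leq \epfl Z\leq \nilbd(\Omega Z),
\end{equation}
and prove that a connected finite loop space $X$ is a torus if its Biedermann--Dwyer nilpotency $\nilbd X$ is finite, \cite[Theorem 3.6]{CSV}. The key step of their proof only uses that $\epfl BX$ is finite, that is, that $BX$ sits on top of a finite tower of principal fibrations with infinite loop spaces as fibers. At the other end of \eqref{eq:chain} there is no such theorem, because the Berstein--Ganea nilpotency of $S^3$ is $3$, \cite{Porter}. This leaves the case of Ganea's inductive cocategory.

We settle this case, and we replace nilpotency by solvability. A space is \emph{solvable} if it can be obtained from $H$-spaces by finitely many fibrations and retractions (Definition~\ref{def:solvable}). The fibrations need not be principal and the fibers need not deloop. Every space of finite cocategory is solvable, and the converse fails even for simply connected spaces.

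\medskip
\noindent{\bf Theorem~\ref{thm:torus}.}
{\it Let $(X,BX)$ be a connected finite loop space. If $BX$ is solvable, in particular if $\cocat BX$ is finite, then $X$ is a torus. The same holds if there is a map $f$ from $BX$ to a solvable space such that $\Omega^kf$ has a left homotopy inverse for some $k\geq 0$.}
\medskip

Without connectedness, the finite loop spaces with solvable classifying space are exactly the solvable compact Lie groups, and those with $\cocat BX$ finite are exactly the nilpotent ones (Theorem~\ref{thm:disconnected}). At a single prime we treat all connected loop spaces whose cohomology is finitely generated over the Steenrod algebra (Corollary~\ref{cor:steenrod}). These include the $p$-compact and $p$-Noetherian groups studied in \cite{CSV}.

The idea of applying a nullification functor to a tower comes from \cite{CSV}, where a theorem of McGibbon \cite{McGibbon} makes all the fibers disappear. This cannot be done for general $H$-spaces, as $S^3$ is $B\Z/p$-null. We nullify $\Sigma B\Z/p$ instead. The fibers survive, but a theorem of Bousfield \cite{Bousfield} shows that they receive no essential map from certain spaces, which play the part of perfect groups. By work of Dwyer \cite{Dwyer} and Castellana--Flores \cite{CF}, every $p$-compact group other than a torus provides such a space.

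There are several notions of cocategory, and one would like to know for which of them the Torus Theorem is true. Hopkins' symmetric cocategory is at least as large as Ganea's, \cite{Hopkins}, so it is covered by Theorem~\ref{thm:torus}. For simply connected spaces the weak cocategories of Hovey and Murillo--Viruel equal $\nilbg$, as Theriault proved in \cite{Theriault}. There remain Hovey's cocategory $\hcocat$, \cite{Hovey}, and that of Murillo--Viruel, which is at most $\hcocat$, \cite[Remark 3.16]{MV}. For both of them the Torus Theorem is false.

\medskip
\noindent{\bf Theorem~\ref{thm:hovey}.}
{\it We have $3\leq\hcocat BS^3\leq 11$, whereas $\cocat BS^3=\infty$.}
\medskip

Thus the duals of Whitehead's and of Ganea's definitions of the Lusternik--Schnirelmann category do not agree. We know of no earlier example of this. We do not determine the exact value of $\hcocat BS^3$, nor which finite loop spaces have a classifying space of finite Hovey cocategory.

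Along the way we answer the question raised in \cite[Remark 1.10]{CSV}, by giving a space $Z$ with $\epfl Z=2$ and $\nilbd(\Omega Z)=\infty$ (Proposition~\ref{prop:gap}).

\section{Background and first results}

Spaces are pointed and have the homotopy type of CW-complexes. Fibers, limits, and colimits are the homotopy invariant ones. We write $Z\langle n\rangle$ for the $n$-connected cover of $Z$, and $p$ is a prime.

A loop space $(X,BX)$ is \emph{finite} if $H^*(X;\Z)$ is a finitely generated abelian group. A space is \emph{$\F_p$-finite} if its mod $p$ cohomology is finite. A connected loop space is a \emph{$p$-compact group} if $X$ is $\F_p$-finite and $BX$ is $p$-complete, and a \emph{$p$-compact torus} if $BX\simeq K((\Z^\wedge_p)^r,2)$, \cite{DW}.

\subsection{Nilpotency and cocategory}

The invariant $\nilbg X$ is the least $n$ such that the iterated commutator $X^{n+1}\to X$ is null-homotopic, \cite{BG}. Contractible spaces have cocategory $0$, and $\cocat Z\leq n$ if $Z$ is a retract of the fiber of a map $Y\to B$ with $\cocat Y\leq n-1$, \cite{Ganea}. The invariant $\epfl Z$ is the least length of a tower of principal fibrations from $Z$ to a point whose fibers are infinite loop spaces.

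Let $P_n$ be the $n$-th stage of the Goodwillie tower of the identity, \cite{Goodwillie}. For $Z$ $c$-connected, $c\geq1$, the map $Z\to P_nZ$ is $((n+1)c+1)$-connected. We have $\nilbd X\leq n$ if the loop structure of $X$ extends to an algebra structure over the simplicial theory $\mathcal G_n$ of \cite{BD}. The free $\mathcal G_n$-algebra on a pointed space $K$ is $\Omega P_n\Sigma K$, \cite[Proposition 3.2]{Biedermann}.

The \emph{thin product} of spaces $Z_0,\dots,Z_n$ is the limit of the wedges $W_J=\bigvee_{i\in J}Z_i$ along the collapse maps, where $J$ runs over the proper subsets of $\{0,\dots,n\}$. It receives a map from $Z_0\vee\dots\vee Z_n$. Hovey's cocategory $\hcocat Z$ is the least $n$ such that the fold map extends, up to homotopy, over the thin product of $n+1$ copies of $Z$, \cite{Hovey}. For simply connected $Z$ one has $\nilbg(\Omega Z)\leq\hcocat Z$, \cite{Theriault}.

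\begin{proposition}\label{prop:gap}
For $p$ odd, let $Z_p$ be the $p$-localization of $P_pS^3$, and let $Z=\prod_{p\ \mathrm{odd}}Z_p$. Then $\epfl Z=2$ and $\nilbd(\Omega Z)=\infty$.
\end{proposition}

\begin{proof}
By \cite{AM}, the $n$-th layer of the Goodwillie tower of $S^3$ is $p$-locally trivial unless $n$ is a power of $p$. Hence $Z_p\to (P_1S^3)_{(p)}$ is a principal fibration whose fiber and base are infinite loop spaces, and $\epfl Z\leq 2$.

For the same reason $Z_p\simeq (P_{p^2-1}S^3)_{(p)}$. So the canonical map $\iota\colon S^3\to Z_p$ is $p$-locally an isomorphism on $\pi_{4p-3}$, and this group is $\Z/p$. On the other hand, for $1\leq n<p$ the group $\pi_{4p-3}(P_nS^3)_{(p)}$ is the $p$-primary stable stem in degree $4p-6$, which is zero; see \cite[Chapter XIII]{Toda} for both values. Therefore $\iota$ does not factor through $P_nS^3$ when $n<p$.

Suppose that $\nilbd(\Omega Z)\leq n$. Every map $S^2\to\Omega Z$ then extends to a map of $\mathcal G_n$-algebras $\Omega P_nS^3\to\Omega Z$, which is in particular a loop map. So every map $S^3\to Z$ factors through $P_nS^3$. As $Z_p$ is a retract of $Z$, this is absurd for $p>n$. It also follows that $Z$ is not an infinite loop space, whence $\epfl Z=2$.
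\end{proof}

\subsection{Solvable spaces}

\begin{definition}\label{def:solvable}
The \emph{solvable} spaces form the smallest class of connected spaces with the following properties.
\begin{enumerate}
\item It contains every connected $H$-space.
\item It is closed under homotopy retracts.
\item If $E\to B$ is a map of connected spaces, and both $B$ and the base point component of the fiber are in the class, then so is $E$.
\end{enumerate}
\end{definition}

By (3), connected covering spaces of solvable spaces are solvable. The fundamental group of a solvable space is solvable, as this condition is satisfied by $H$-spaces and is preserved by (2) and (3). Conversely, $K(\pi,1)$ is solvable if $\pi$ is.

\begin{lemma}\label{lem:cocat}
A connected space of finite cocategory is solvable.
\end{lemma}

\begin{proof}
We show by induction on $n$ that the base point component of a space of cocategory at most $n$ is solvable. Let $F$ be the fiber of a map $Y\to B$ with $\cocat Y\leq n-1$. The fiber of $F\to Y$ is $\Omega B$, so the base point component of $F$ is solvable by (1) and (3). We conclude by (2).
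\end{proof}

\begin{example}
The collapse $S^3\vee S^3\to S^3$ onto the first summand has a section, and its fiber is $F\simeq\bigvee_{j\geq0}S^{3+2j}$. The spheres of $F$ represent the Whitehead products $[\iota_1,[\iota_1,\dots[\iota_1,\iota_2]\dots]]$. Applying $\Omega^\infty\Sigma^\infty$ fiberwise gives a simply connected solvable space $E$ in which all these products are still nonzero. Hence all four invariants in \eqref{eq:chain} are infinite for $E$.
\end{example}

\section{Towers of $H$-spaces and nullification functors}

In this section we produce spaces which map trivially to every solvable space, after a mild nullification. We begin with the known results that we need.

\subsection{Nullification}

Let $A=B\Z/p$. A connected space $N$ is \emph{$\Sigma^kA$-null} if $\map_*(\Sigma^kA,N)$ is contractible. We write $Z\to N_kZ$ for the $\Sigma^kA$-nullification; it is computed component by component. Since $\Sigma^kA$-null spaces are $\Sigma^{k+1}A$-null, there are natural maps $N_{k+1}Z\to N_kZ$, and $N_{k+1}Z\simeq *$ implies $N_kZ\simeq *$. The following properties are standard, see \cite[1.F, 1.H, 3.A]{Farjoun}.

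\begin{enumerate}
\item[(N1)] There is a natural equivalence $N_k\Omega Z\simeq\Omega N_{k+1}Z$.
\item[(N2)] For $Z$ connected, the fiber of $Z\to N_kZ$ has contractible $\Sigma^kA$-nullification. Any map to a connected space whose fiber has this property becomes an equivalence under $N_k$.
\item[(N3)] A fibration $F\to E\to B$ maps to a fibration $N_kF\to\overline E\to B$, and $N_kE\simeq N_k\overline E$.
\item[(N4)] The map $Z\to N_kZ$ is onto on $\pi_1$ and is an isomorphism on $H_*(-;\Z[1/p])$.
\item[(N5)] If $\pi$ is an abelian $p$-torsion group and $j\geq1$, then $N_0K(\pi,j)\simeq *$.
\end{enumerate}

\begin{theorem}[Bousfield, {\cite[Theorem 7.2]{Bousfield}}]\label{thm:bousfield}
For $Z$ connected and $k\geq1$, the fiber of $N_{k+1}Z\to N_kZ$ is an Eilenberg--Mac Lane space $K(\pi,k+1)$.
\end{theorem}

\begin{theorem}[Miller, {\cite[Theorems A, C, and 1.5]{Miller}}]\label{thm:miller}
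Finite dimensional complexes and $\F_p$-finite nilpotent spaces are $A$-null. If $\widetilde H_*(Y;\Z[1/p])=0$ and $Z$ is nilpotent, then $\map_*(Y,Z)\simeq\map_*(Y,Z^\wedge_p)$.
\end{theorem}

The next result is due to Dwyer for compact Lie groups, \cite[Theorem 1.2]{Dwyer}. It rests on a decomposition of $BK$ at $p$ into classifying spaces of locally finite $p$-groups, indexed by a mod $p$ acyclic category.

\begin{theorem}[Castellana--Flores, {\cite[Section 4]{CF}}]\label{thm:CF}
Let $K$ be a connected $p$-compact group and $N$ a connected, $p$-complete, $A$-null space. Then $\map_*(BK,N)$ is contractible.
\end{theorem}

\subsection{The effect of $N_k$ on solvable spaces}

\begin{definition}
A space $Y$ is \emph{$p$-perfect} if it is $3$-connected and $N_0Y\simeq *$.
\end{definition}

Every map from a $p$-perfect space to an $A$-null space is null-homotopic, and by (N4) a $p$-perfect space is $\Z[1/p]$-acyclic.

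\begin{lemma}\label{lem:supply}
Let $K$ be a simply connected $p$-compact group and $n\geq3$. There is a map $Y\to BK$ from an $n$-connected $p$-perfect space whose image on $\pi_j$ contains all the $p$-torsion of $\pi_jBK$ for every $j>n$.
\end{lemma}

\begin{proof}
The space $N=N_0BK$ is simply connected by (N4), and $N^\wedge_p$ is $A$-null by Theorem~\ref{thm:miller}. Hence
\[
\map_*(N^\wedge_p,N^\wedge_p)\simeq\map_*(N,N^\wedge_p)\simeq\map_*(BK,N^\wedge_p)\simeq *
\]
by Theorem~\ref{thm:CF}. So $N$ is mod $p$ acyclic and its homotopy groups are $\Z[1/p]$-modules. As $BK$ is $2$-connected, (N4) gives $\pi_2N=0$.

Let $Y'$ be the fiber of $BK\to N$. It is simply connected, its image on homotopy groups contains all the $p$-torsion, and $N_0Y'\simeq *$ by (N2). By (N4) its reduced homology groups, and hence its homotopy groups, are $p$-torsion. Apply (N5) and (N2) to the fibrations
\[
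K(\pi_jY',j-1)\to Y'\langle j\rangle\to Y'\langle j-1\rangle,\qquad j\geq 2.
\]
We find that $N_0$ kills every connected cover of $Y'$, and we take $Y=Y'\langle n\rangle$.
\end{proof}

\begin{theorem}\label{thm:key}
Let $E$ be solvable, $k\geq1$, and $Y$ a $k$-connected $p$-perfect space. Then every map $Y\to N_kE$ is null-homotopic.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bousfield}, the fiber of $N_kE\to N_1E$ has no homotopy above degree $k$, so every map from $Y$ to this fiber is null-homotopic. It is thus enough to treat $k=1$. Fix $Y$, and let $\mathcal C$ be the class of connected spaces $E$ such that all maps $Y\to N_1E$ are null-homotopic. It is closed under retracts. We check the other two conditions of Definition~\ref{def:solvable}.

A connected $H$-space $F$ is a retract of $\Omega B$, where $B=\Sigma F$. By (N1) and Theorem~\ref{thm:bousfield} there is a fibration
\[
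K(\pi,1)\to N_1\Omega B\to N_0\Omega B.
\]
All maps from $Y$ to the base and to the fiber are null-homotopic. Hence $\Omega B$ and $F$ belong to $\mathcal C$.

Now let $F\to E\to B$ be a fibration with $E$ connected, and suppose that $B$ and the base point component of $F$ are in $\mathcal C$. We first push the fiberwise nullification $N_1F\to\overline E\to B$ down to $N_2B$, following Bousfield \cite[Section 4]{Bousfield}. The monoid $\aut(N_1F)$ is a union of components of $\map(N_1F,N_1F)$, so it is $\Sigma A$-null, and $B\aut(N_1F)$ is $\Sigma^2A$-null. Therefore $\overline E\to B$ is pulled back from a fibration
\[
N_1F\to E'\to N_2B.
\]
The fiber of $\overline E\to E'$ is that of $B\to N_2B$. So $E'$ is connected, and $N_1E\simeq N_1\overline E\simeq N_1E'$ by (N2) and (N3). Moreover $E'$ is $\Sigma^2A$-null, since its base and its fiber are. By Theorem~\ref{thm:bousfield}, the fiber of $E'\to N_1E$ is a $K(\pi,2)$.

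As $Y$ is $3$-connected, any map $u\colon Y\to N_1E$ lifts to $u'\colon Y\to E'$. The composite $Y\to E'\to N_2B$ becomes null-homotopic in $N_1B$, because $B\in\mathcal C$. So it lifts to a $K(\pi',2)$ and is itself null-homotopic. Hence $u'$ lifts to the base point component of $N_1F$. By the assumption on $F$, the maps $u'$ and $u$ are null-homotopic.
\end{proof}

\begin{remark}
The class $\mathcal C$ also contains all connected finite dimensional complexes, by Theorem~\ref{thm:miller}, and all spaces $K(\pi,1)$, as these are $\Sigma A$-null. Theorems~\ref{thm:key}, \ref{thm:modp}, and~\ref{thm:torus} therefore remain true if these spaces are allowed as building blocks, together with the $H$-spaces.
\end{remark}

\section{Solvability of $p$-complete and finite loop spaces}

All our versions of the Torus Theorem come from the following one.

\begin{theorem}\label{thm:modp}
Let $(X,BX)$ be a connected loop space such that $N_0X$ is $\F_p$-finite. Suppose there is a map $f\colon BX\to E$ to a solvable space such that $\Omega^kf$ has a left homotopy inverse for some $k\geq0$. Then $(N_0X)^\wedge_p$ is a $p$-compact torus.
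\end{theorem}

\begin{proof}
We may assume that $k\geq1$. Applying $N_0$ to the left inverse and using (N1), we see that $N_kf\colon N_kBX\to N_kE$ is injective on $\pi_j$ for $j>k$.

The space $N_1BX$ is simply connected and its loop space is $N_0X$. Thus $K=(N_0X)^\wedge_p$ is a connected $p$-compact group with $BK=(N_1BX)^\wedge_p$. Its universal cover $\widetilde K$ is a $p$-compact group as well, \cite[Section 3]{MoN}. Lemma~\ref{lem:supply} provides a $(k+2)$-connected $p$-perfect space $Y$ and a map $u\colon Y\to B\widetilde K\to BK$ which hits all the $p$-torsion in $\pi_jBK$ for $j>k+2$.

By Theorem~\ref{thm:miller}, $u$ lifts to $N_1BX$. It lifts further to a map $u'\colon Y\to N_kBX$, since the fiber of $N_kBX\to N_1BX$ has no homotopy above degree $k$. The composite $N_kf\circ u'$ is null-homotopic by Theorem~\ref{thm:key}. So $u'$, and with it $u$, is zero on homotopy groups. Consequently only finitely many homotopy groups of $\widetilde K$ contain $p$-torsion.

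By McGibbon--Neisendorfer \cite{MN}, a simply connected $\F_p$-finite space with this property is mod $p$ acyclic. As $\widetilde K$ is $p$-complete, it is contractible. Hence $K\simeq K(\pi,1)$, where $\pi$ is a finitely generated $\Z^\wedge_p$-module, \cite[Remark 2.2]{DW}. This module is free because $K$ is $\F_p$-finite.
\end{proof}

A connected $p$-compact group is $A$-null, so we obtain the following improvement of \cite[Theorem 3.1]{CSV}.

\begin{corollary}
A connected $p$-compact group has solvable classifying space if and only if it is a $p$-compact torus. \qed
\end{corollary}

\begin{corollary}\label{cor:steenrod}
Let $(X,BX)$ be a connected loop space such that $BX$ is $p$-complete and $H^*(X;\F_p)$ is finitely generated as an algebra over the Steenrod algebra. The following are equivalent:
\begin{enumerate}
\item $BX$ is solvable;
\item $\cocat BX$ is finite;
\item $\nilbd X$ is finite;
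\item $X$ has only finitely many nonzero homotopy groups.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $(3)\Rightarrow(2)\Rightarrow(1)$ by \eqref{eq:chain} and Lemma~\ref{lem:cocat}.

Castellana, Crespo, and Scherer prove that $N_0X$ is $\F_p$-finite and that the fiber $F$ of $X\to N_0X$ has finitely many nonzero homotopy groups, \cite[Theorem 7.3]{CCS}. Completing, we get a fibration $F^\wedge_p\to X\to(N_0X)^\wedge_p$. Under (1) its base is a $p$-compact torus by Theorem~\ref{thm:modp}, and (4) follows.

If $\pi_jBX=0$ for $j>n+1$, then $X$ is a Postnikov section of the $\mathcal G_n$-algebra $\Omega P_nBX$. Postnikov sections preserve products, so $\nilbd X\leq n$; compare \cite[Example 9.8]{BD}. Thus $(4)\Rightarrow(3)$.
\end{proof}

When $H^*(X;\F_p)$ is Noetherian, these conditions imply $\nilbd X\leq2$ by \cite[Corollary 3.5]{CSV}. We turn to the integral statements.

\begin{theorem}\label{thm:torus}
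Let $(X,BX)$ be a connected finite loop space. If $BX$ is solvable, in particular if $\cocat BX$ is finite, then $X$ is a torus. The same holds if there is a map $f$ from $BX$ to a solvable space such that $\Omega^kf$ has a left homotopy inverse for some $k\geq 0$.
\end{theorem}

\begin{proof}
The first assertion is the case of the second where $f$ is the identity. At every prime we have $N_0X\simeq X$ by Theorem~\ref{thm:miller}, so $X^\wedge_p$ is a $p$-compact torus by Theorem~\ref{thm:modp}. The groups $\pi_jX$ are finitely generated, and $\pi_j(X^\wedge_p)\cong\pi_jX\otimes\Z^\wedge_p$. Hence $\pi_1X$ is free abelian and the higher groups vanish. This means that $BX\simeq K(\Z^r,2)$.
\end{proof}

\begin{theorem}\label{thm:disconnected}
Let $(X,BX)$ be a finite loop space, not necessarily connected.
\begin{enumerate}
\item $BX$ is solvable if and only if $BX\simeq BG$ for a solvable compact Lie group $G$.
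\item Each of $\cocat BX$, $\epfl BX$, and $\nilbd X$ is finite if and only if $BX\simeq BG$ for a nilpotent compact Lie group $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $BX$ is solvable, then so are the finite group $\pi=\pi_1BX$ and the universal cover of $BX$. By Theorem~\ref{thm:torus} this cover is $K(\Lambda,2)$ for a lattice $\Lambda$. Put $T=\Lambda\otimes\mathbb R/\Z$. The $k$-invariant of $BX$ lies in $H^3(\pi;\Lambda)\cong H^2(\pi;T)$ and defines an extension $G$ of $\pi$ by $T$ with $BG\simeq BX$. This group is solvable. Conversely, a solvable compact Lie group is an extension of this form, and the fibration $BT\to BG\to B\pi$ shows that $BG$ is solvable.

Suppose that $\cocat BX$ is finite, and take $G$ as above. By \eqref{eq:chain}, long commutator maps of $G$ are null-homotopic. Evaluating them on $\pi_0G$ and $\pi_1G$ shows that $\pi$ is nilpotent and acts unipotently on $\Lambda$. A unipotent matrix of finite order over $\Z$ is the identity. So $T$ is central and $G$ is nilpotent.

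Conversely, if $G$ is nilpotent of class at most $n$, its singular complex is a simplicial algebra over the theory of such groups. This theory is $\pi_0\mathcal G_n$, \cite[Theorem 8.1]{BD}. So $\nilbd G\leq n$, exactly as for discrete groups in \cite[Theorem 1.9]{CSV}. The remaining implications follow from \eqref{eq:chain}.
\end{proof}

\section{Hovey's cocategory of $BS^3$}

In this section $G=S^3$ and $Z=BS^3$. For a finite set $J$, let $W_J$ be the wedge of copies $Z_i$ of $Z$, $i\in J$. To extend the fold map over a thin product we must find a section of a certain $7$-sphere bundle. We reduce this to the vanishing of an unstable Euler class, and then to an identity in a group.

\subsection{An unstable Euler class}

Let $V$ be a Euclidean vector bundle over $B$, with sphere bundle $S(V)$ and fiberwise one point compactification $S^V$. Consider the bundle whose fiber is the space of paths from $0$ to $\infty$ in the fiber of $S^V$. We write $\mathcal E(B)$ for the set of homotopy classes of its sections, and use the same notation for spaces mapping to $B$.

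A section of $S(V)$ gives an element of $\mathcal E(B)$ by taking rays. Concatenation of paths defines an operation $xy^{-1}z$ on $\mathcal E(B)$, which commutes with restriction.

\begin{lemma}\label{lem:octonion}
Let $V=L\oplus L'$ be a sum of two quaternionic line bundles over $B$. If $\mathcal E(B)$ is not empty, then $S(V)$ has a section.
\end{lemma}

\begin{proof}
We use a twisted form of octonion multiplication. Let $\HH$ act on the right, and let $\Delta=\HH\oplus\operatorname{Hom}_\HH(L,L')$, a real bundle of rank $8$. For $v=(x,y)\in V$ define
\[
\lambda_v\colon\Delta\to V,\qquad \lambda_v(q,f)=(xq-f^*y,\ y\bar q+fx).
\]
For the real inner product we have $\langle xq,f^*y\rangle=\langle (fx)q,y\rangle=\langle fx,y\bar q\rangle$. It follows that $|\lambda_v(q,f)|^2=|v|^2(|q|^2+|f|^2)$. Hence $\lambda_v$ is an isomorphism for $v\in S(V)$.

Take the pullback of $\Delta$ over the hemisphere of $S^V$ containing $0$, the pullback of $V$ over the other hemisphere, and glue them by $\lambda$. The resulting vector bundle on $S^V$ restricts to $\Delta$ along the zero section and to $V$ along the section at infinity. By assumption these sections are homotopic. So $V\cong\Delta$, and $\Delta$ has a nowhere zero section.
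\end{proof}

\subsection{Words in $\Omega S^4$}

The next lemma is the usual argument about Brunnian words. Groups like those to which we apply it were studied by Cohen, \cite{Cohen}.

\begin{lemma}\label{lem:brunnian}
Let $\Gamma$ be a group with finitely many endomorphisms $\epsilon_t$. Suppose that $\Gamma$ is generated by a set $\mathcal A$, closed under inverses and commutators, such that $\epsilon_t(c)\in\{1,c\}$ for all $t$ and all $c\in\mathcal A$. Then, for any set $H$ of indices, $\bigcap_{t\in H}\ker\epsilon_t$ is generated by the elements of $\mathcal A$ that it contains.
\end{lemma}

\begin{proof}
Let $\Gamma_H$ be generated by those elements. It is normal, since $c'cc'^{-1}=[c',c]c$. For $w\in\Gamma_H$ we have $\epsilon_t(w)\equiv w$ modulo $\Gamma_{H\cup\{t\}}$, because this holds for the generators. Hence $\Gamma_H\cap\ker\epsilon_t=\Gamma_{H\cup\{t\}}$, and we conclude by induction on $H$.
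\end{proof}

We need the following facts from \cite{Toda}. The suspension $\nu_n$ of the Hopf map $\nu_4$ generates $\pi_{n+3}S^n$ for $n\geq5$. If $\omega$ generates $\pi_6S^3$, then $\omega\circ\nu_6$ generates $\pi_9S^3\cong\Z/3$. Finally, $\pi_{19}S^7=0$. Define subgroups $R_n\subset\pi_{3n+1}S^4$ by
\[
R_1=\pi_4S^4,\qquad R_2=\pi_7S^4,\qquad R_{n+1}=R_n\circ\nu_{3n+1}\quad(n\geq2).
\]

\begin{lemma}\label{lem:R}
We have $R_n=0$ for $n\geq6$, and $[R_m,R_n]\subset R_{m+n}$ for the Whitehead product.
\end{lemma}

\begin{proof}
The first claim holds because $\nu_7\nu_{10}\nu_{13}\nu_{16}\in\pi_{19}S^7=0$. For the second, the formula $[\alpha\circ\Sigma\gamma,\beta\circ\Sigma\delta]=\pm[\alpha,\beta]\circ\Sigma(\gamma\wedge\delta)$ reduces us to $m,n\leq2$.

The Hopf fibration gives $\pi_jS^4=\nu_4\circ\pi_jS^7\oplus\Sigma\pi_{j-1}S^3$. So $R_2$ is generated by $\nu_4$ and $\Sigma\omega$, and $R_3$ is the whole of $\pi_{10}S^4$. This settles $m+n\leq3$. For $m=n=2$ we have $[\nu_4,\nu_4]=\nu_4\circ[\iota_7,\iota_7]=0$, since $S^7$ is an $H$-space. Also $[\alpha,\Sigma\omega]=\pm[\alpha,\iota_4]\circ\Sigma^7\omega$ lies in $R_3\circ\pi_{13}S^{10}=R_4$ for $\alpha\in R_2$.
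\end{proof}

For a finite set $T$, let $\mathcal F_T$ be the free group on letters $x_J$, where $\emptyset\neq J\subset T$, and put $x_\emptyset=1$. It has commuting idempotent endomorphisms $\epsilon_t(x_J)=x_{J\setminus\{t\}}$. Let $f_J\colon\Omega W_T\to G$ be obtained by looping the collapse and fold $W_T\to W_J\to Z$, and let $\sigma\colon G\to\Omega\Sigma G=\Omega S^4$ be the suspension map. We define a homomorphism
\[
e_T\colon\mathcal F_T\to[\Omega W_T,\Omega S^4],\qquad e_T(x_J)=\sigma f_J.
\]

\begin{proposition}\label{prop:words}
If $|T|\geq6$ and $\epsilon_t(w)=1$ for every $t\in T$, then $e_T(w)=1$.
\end{proposition}

\begin{proof}
For $\emptyset\neq U\subset\{1,\dots,r\}$, let $q_U\colon G^r\to S^{3|U|}$ be the projection to the smash product of the factors in $U$. Regard $R_n$ as a subgroup of $\pi_{3n}\Omega S^4$. Let $\mathcal A_r\subset[G^r,\Omega S^4]$ consist of the classes $\alpha q_U$ with $\alpha\in R_{|U|}$, and let $\mathcal K_r$ be the subgroup they generate.

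The commutator of $\alpha q_U$ and $\beta q_{U'}$ is trivial if $U$ meets $U'$, for it then factors through a map from a sphere to a sphere of larger dimension. Otherwise it is $\pm\langle\alpha,\beta\rangle q_{U\cup U'}$, where the bracket is the Samelson product. By Lemma~\ref{lem:R}, the set $\mathcal A_r$ is closed under commutators. It is also closed under inverses.

We claim that precomposition with the map $G^{r+1}\to G^r$ which multiplies the last two coordinates sends $\mathcal K_r$ to $\mathcal K_{r+1}$. Consider a generator $\alpha q_U$. If $r\notin U$ there is nothing to prove. If $U=\{r\}$, use that $\mathcal K_2$ is all of $[G^2,\Omega S^4]$, which holds because $\Sigma G^2\simeq S^4\vee S^4\vee S^7$. If $r\in U$ and $u=|U|\geq2$, the composite factors through the suspended multiplication
\[
S^{3u}\vee S^{3u}\vee S^{3u+3}\simeq S^{3u-3}\wedge(G\times G)\longrightarrow S^{3u}.
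\]
This map is the sum of the two projections to $S^{3u}$ and of the projection to $S^{3u+3}$ followed by a multiple of $\nu_{3u}$. So the composite is a product of three elements of $\mathcal A_{r+1}$, and the claim is proved. By induction, $\mathcal K_r$ contains $\sigma m_U$ for every $U$, where $m_U\colon G^r\to G$ is the ordered product of the coordinates in $U$.

A function $j\colon\{1,\dots,r\}\to T$ defines a map $w_j\colon G^r\to\Omega W_T$, which multiplies the coordinates after placing the $s$-th one in $\Omega Z_{j(s)}$. We have $f_Jw_j\simeq m_{j^{-1}(J)}$, so $e_T(w)\circ w_j\in\mathcal K_r$. Let $\epsilon_t$ act on $\mathcal K_r$ by setting the coordinates in $j^{-1}(t)$ equal to $1$. It kills $\alpha q_U$ if $U$ meets $j^{-1}(t)$, and fixes it otherwise. The element $e_T(w)\circ w_j$ is killed by every $\epsilon_t$. By Lemma~\ref{lem:brunnian} it is a product of classes $\alpha q_U$ in which $U$ meets every $j^{-1}(t)$. For these $|U|\geq6$, so $\alpha=0$. Thus $e_T(w)\circ w_j=1$ for all $j$.

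Finally, $H_*(\Omega W_T;\Z)$ is the free product of the algebras $H_*(\Omega Z_t;\Z)$. A basis of the reduced homology is given by the images of the top classes of the $G^r$ under those $w_j$ in which consecutive values of $j$ differ. The top cell of $\Sigma G^r$ splits off. So $\Sigma\Omega W_T$ is a wedge of spheres, each of which maps in through some $\Sigma w_j$. Hence $e_T(w)=1$.
\end{proof}

\subsection{Extending the fold map}

In the proof below we recover one vertex of a cube in a group from the other vertices, as is done for the cubes of Host and Kra, \cite{HK}.

\begin{theorem}\label{thm:hovey}
We have $3\leq\hcocat BS^3\leq 11$, whereas $\cocat BS^3=\infty$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:torus}, and the lower bound from $\nilbg S^3=3$, \cite{Porter}. Let $I=\{1,\dots,11\}$ and let $\Theta$ be the thin product of $Z_0,Z_1,\dots,Z_{11}$. We must extend the fold map over $\Theta$.

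\smallskip
\emph{Step 1: partial sections.} Let $L_0$ be the quaternionic line bundle classified by $\Theta\to Z_0$. For $J\subset I$, let $L_J$ be classified by $\Theta\to W_I\to W_J\to Z$. We set $V=L_0\oplus L_I$ and aim to show that $\mathcal E(\Theta)\neq\emptyset$.

For any connected $Y$, the fiber of $Z\vee Y\to Z\times Y$ over $(z,y)$ is the join of the spaces of paths from $z$ and from $y$ to the base points. This description is natural in $Y$. In particular $Z\vee Z\to Z\times Z$ is the sphere bundle of the sum of the two tautological line bundles. For $J\subsetneq I$, the map $\Theta\to Z_0\vee W_J\to Z_0\vee Z$ therefore gives a section $s_J$ of $S(L_0\oplus L_J)$.

Let $M$ be the fiber of $\Theta\to W_I$, and let $\Theta_i$ be the pullback of $\Theta$ to $Z_i\subset W_I$. Then $\Theta$ is the homotopy colimit of the diagram formed by the maps $M\to\Theta_i$, $i\in I$. So it is enough to find an element of $\mathcal E(M)$ which extends to each $\Theta_i$.

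Over $M$ all the $L_J$ are canonically trivial, so $s_J$ defines an element $\phi_J\in\mathcal E(M)$ for each $J\subsetneq I$. If $i\in J$, then $Z_i\to W_J\to Z$ is the identity. Hence $L_J\cong L_I$ over $\Theta_i$, compatibly with the trivializations over $M$. Consequently
\begin{equation}\label{eq:extends}
\phi_J\text{ extends to }\Theta_i\text{ whenever }i\in J\subsetneq I.
\end{equation}

\emph{Step 2: relations among the $\phi_J$.} Over $M$ we have $V=L_0\oplus\HH$, and $S(V)$ has the section $(0,1)$. With this base point $S(V)\simeq S^{L_0}\wedge G$, fiberwise. The set $\mathcal E(M)$ becomes the group of homotopy classes of sections of $\Omega\Sigma(S^{L_0}\wedge G)$. The operation $xy^{-1}z$ is the one given by this group structure, and $\phi_J$ is $s_J$ followed by the fiberwise suspension map.

Let $T\subsetneq I$. The map $\Theta\to Z_0\vee W_T$ sends $M$ to the fiber of $Z_0\vee W_T\to W_T$. As a space over $Z_0$, this fiber is $S(L_0)*\Omega W_T\simeq S^{L_0}\wedge\Omega W_T$. By the naturality noted in Step 1, for $J\subset T$ the restriction of $s_J$ to $M$ is the composite
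\[
M\longrightarrow S^{L_0}\wedge\Omega W_T\xrightarrow{\ 1\wedge f_J\ }S^{L_0}\wedge G.
\]
Smashing fiberwise with $S^{L_0}$, taking adjoints, and pulling back to $M$ thus defines a homomorphism
\[
\theta_T\colon[\Omega W_T,\Omega S^4]=[\Sigma\Omega W_T,\Sigma G]\longrightarrow\mathcal E(M)
\]
such that $\theta_Te_T(x_J)=\phi_J$ for all nonempty $J\subset T$.

\smallskip
\emph{Step 3: the missing element $\phi_I$.} Order the nonempty subsets of $I$ totally, and define $g_U\in\mathcal F_I$ recursively by $x_J=\prod_{\emptyset\neq U\subset J}g_U$, with the factors taken in that order. For each $T\subset I$, the $g_U$ with $U\subset T$ form a basis of $\mathcal F_T$. The endomorphism which kills the $g_U$ with $t\in U$ and fixes the others sends $x_J$ to $x_{J\setminus\{t\}}$, so it is $\epsilon_t$. Define
\[
\rho\colon\mathcal F_I\to\mathcal E(M)
\]
by $\rho(x_J)=\phi_J$ for $J\subsetneq I$ and $\rho(g_I)=1$. Put $\phi_I=\rho(x_I)$. By Step 2, $\rho$ agrees with $\theta_Te_T$ on $\mathcal F_T$ for every $T\subsetneq I$.

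Let $\mathcal A$ be the closure of the set of the $g_U$ under inverses and commutators. The \emph{support} of such an iterated commutator $c$ is the union of the sets $U$ occurring in it. Then $\epsilon_t(c)=1$ if $t$ is in the support, and $\epsilon_t(c)=c$ otherwise.

We claim that $\rho(c)=1$ if the support $T$ of $c$ has at least $6$ elements. If $T\neq I$, this is Proposition~\ref{prop:words}. If $T=I$, we argue by induction on the length of $c$. Either $c=g_I^{\pm1}$, or $c=[c',c'']$. In the second case one of $c'$ and $c''$ has a support with at least $6$ elements, because $|I|=11$. This proves the claim. By Lemma~\ref{lem:brunnian}, $\rho$ kills every word which is killed by six of the $\epsilon_t$.

Fix $i\in I$ and choose a set $H\subset I\setminus\{i\}$ with six elements. Apply the operators $w\mapsto w\,\epsilon_t(w)^{-1}$, $t\in H$, one after the other to $x_I$. The result is killed by every $\epsilon_t$ with $t\in H$, and it has the form
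\[
x_I\,x_{J_2}^{-1}\,x_{J_3}\cdots x_{J_{64}}^{-1},
\]
where the $J_s$ are the sets $I\setminus H'$ with $\emptyset\neq H'\subset H$. Applying $\rho$, we obtain
\[
\phi_I=\phi_{J_{64}}\,\phi_{J_{63}}^{-1}\cdots\phi_{J_3}^{-1}\,\phi_{J_2}.
\]
Each $J_s$ is a proper subset of $I$ containing $i$, and the right hand side is obtained by iterating the operation $xy^{-1}z$. By \eqref{eq:extends}, $\phi_I$ extends to $\Theta_i$. This holds for every $i$, so $\mathcal E(\Theta)\neq\emptyset$.

\smallskip
\emph{Step 4: the extension.} By Lemma~\ref{lem:octonion}, the map $\Theta\to Z\times Z$ classifying $(L_0,L_I)$ lifts to $Z\vee Z$. Composing with the fold map gives $\mu\colon\Theta\to Z$. On each summand $Z_i$, $0\leq i\leq11$, the map to $Z\times Z$ is the inclusion of one factor. So the restriction $h_i$ of $\mu$ to $Z_i$ is the identity on $H^4(Z;\Z)$. Since $H^*(Z;\Z)$ is generated by $H^4$, the map $h_i$ is a homotopy equivalence. Precomposing $\mu$ with the self-map of $\Theta$ induced by inverses of the $h_i$, we obtain an extension of the fold map.
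\end{proof}

\end{document}
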